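# A sum rule for the direct CP violation in a general two Higgs doublet model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $\epsilon'/\epsilon$ in a general two-Higgs-doublet model (2HDM) whose extra Yukawa couplings involve only the top and charm quarks. Previous scans of parts of the parameter space found an enhancement of up to $3\times10^{-4}$. We show that no scan is needed. A symmetry of the model fixes the CP-violating part of each $s\to d$ penguin coefficient in terms of its $b\to s$ partner, to all orders in the extra couplings. As a result, the new contribution to $\epsilon'/\epsilon$ is a linear combination of the shifts of the $b\to s\ell\ell$ coefficients $C_9$ and $C_{10}$. Its weights do not depend on the couplings and hardly depend on the scalar mass. The 2026 LHCb determination of these coefficients, together with $B_s\to\mu\bar\mu$, gives $(\epsilon'/\epsilon)_{\rm H}<1.1\times10^{-4}$ at 95% CL, for all four complex couplings and any charged scalar heavier than the top quark. For central theory inputs the limit is negative. A charged-scalar explanation of $\Delta C_9\simeq-1$ must lower $\epsilon'/\epsilon$ by roughly $10^{-3}$.

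## 1 Introduction

The Standard Model (SM) contains one Higgs doublet, but no known principle forbids a second. Without an additional symmetry, the second doublet has its own complex Yukawa matrices and brings new sources of flavor and CP violation. Most of their elements are known to be small. Those involving the top and charm quarks may be large, and they have been used to explain the deficit in the $b\to s\ell\ell$ coefficient $C_9$ [1].

The same couplings contribute to the direct CP violation in $K\to\pi\pi$. The measured value is $\epsilon'/\epsilon=(16.6\pm2.3)\times10^{-4}$. With the 2020 lattice matrix elements [2], the SM gives $(17.4\pm6.1)\times10^{-4}$ or $(13.9\pm5.2)\times10^{-4}$, depending on the treatment of isospin breaking [3]. A new contribution $(\epsilon'/\epsilon)_{\rm H}$ approaching $10^{-3}$ is therefore still possible.

Following Chen and Nomura [4], Iguro and Omura [5] asked how large this contribution can be in the 2HDM. They considered (I) a dominant top loop and (II) a dominant charm loop, with one coupling fixed to unity in each case. Meson mixing then limited the enhancement to about $3\times10^{-4}$. Hou and Kumar [6] scanned three of the four couplings at two scalar masses, using the newer matrix elements, and found the same maximum. Neither analysis covers the whole parameter space, and both keep the charm-loop logarithm at fixed order.

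In this paper, we derive the sum rule

$$
\left(\frac{\epsilon'}{\epsilon}\right)_{\rm H}\simeq\left[\,9.2\,\widehat\Delta_9+4.2\,\widehat\Delta_{10}\right]\times10^{-4},\qquad
\widehat\Delta_i={\rm Re}\,\Delta_i+0.47\,{\rm Im}\,\Delta_i , \tag{1}
$$

where $\Delta_i=C_i-C_i^{\rm SM}$. It holds for arbitrary couplings, including those for which the top and charm loops cancel in meson mixing. Its right-hand side has recently been measured [7], so it gives a limit that is both stronger and more general than those of Refs. [5, 6].

Several ingredients are known. Flavor assumptions such as $U(2)$ symmetry or rank-one couplings are known to relate $K$ and $B$ decays [8, 9]. The use of doublet flavor symmetry to relate CP violation in different mesons appears in Ref. [10]. The large QCD effect on the mixing of charm operators into $C_9$ was found in Ref. [11]. Correlations of kaon observables with $B_s\to\mu\bar\mu$ were seen numerically in Refs. [5, 6]. To our knowledge, Eq. (1) and the resulting limit are new.

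Sec. 2 defines the model. In Sec. 3 we derive the sum rule, compare it with data and discuss its range of validity. Sec. 4 is the summary. All numbers are direct evaluations of the formulas shown.

## 2 General two Higgs doublet model

We use the Higgs basis, where only $H_1$ has a vacuum expectation value, $v=246$ GeV. With $Q=(V^\dagger u_L,d_L)^T$ and the CKM matrix $V$, the quark Yukawa interactions are

$$
{\cal L}=-\bar Q^iH_1y_d^id_R^i-\bar Q^i(V^\dagger)^{ij}\left(\widetilde H_1y_u^j\delta^{jk}+\widetilde H_2\rho_u^{jk}\right)u_R^k+{\rm h.c.} \tag{2}
$$

As in Refs. [5, 6], the couplings of $H_2$ to $d_R$ and to leptons are neglected. We take the texture of Ref. [5],

$$
\rho_u=\begin{pmatrix}0&0&0\\0&\rho_u^{cc}&\rho_u^{ct}\\0&\rho_u^{tc}&\rho_u^{tt}\end{pmatrix}, \tag{3}
$$

and assume nothing about the relative sizes or phases of its four entries. The charged scalar has mass $m_H\ge m_t$ and couples as $\bar d_{Li}\,\chi_{iq}\,q_RH^-+{\rm h.c.}$, where $\chi=V^\dagger\rho_u$. The neutral scalars do not enter at the order considered. We define

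$$
X^q_{ij}=\chi_{iq}\chi_{jq}^*,\qquad z_q=\frac{X^q_{sb}}{V_{ts}^*V_{tb}}\quad(q=c,t),\qquad \xi=\frac{v^2}{2m_H^2}. \tag{4}
$$

Our inputs are $\alpha=1/128$, $s_w^2=0.231$, $m_t=163$ GeV, $m_c=1.3$ GeV, and $\alpha_s(\mu_{\rm ew})=0.109$ at $\mu_{\rm ew}=160$ GeV. The CKM matrix is taken from Ref. [12] in the standard convention, in which $V_{ud}$ and $V_{us}$ are real.

## 3 Phenomenology

### 3.1 The direct CP violation in $K\to\pi\pi$

#### 3.1.1 Model-independent analysis

We first relate $s\to d$ to $b\to s$ without computing any diagram. Consider a phase rotation of $u_R$ and of the doublet

$$
Q_u=\Big(u_L,\ \sum_jV_{uj}d_{Lj}\Big)^T .
$$

It leaves the gauge interactions, the scalar potential and the up-type Yukawa terms invariant. Only $y_d$ breaks it, and $y_d$ is negligible in the matching at $\mu_{\rm ew}$.

Take any effective interaction $c^{ij}(\bar d_i\gamma_\mu P_Ld_j)J^\mu$, possibly with color indices, where $J^\mu$ is a Hermitian current invariant under this rotation. The matrix $c$ is Hermitian. By the symmetry, it commutes with the projector $V_{ui}^*V_{uj}$. Hence $\sum_jc^{ij}V_{uj}^*=c_0V_{ui}^*$ with real $c_0$. The row $i=s$ reads

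$$
c^{sd}V_{ud}+(c^{ss}-c_0)V_{us}+c^{sb}V_{ub}^*=0 . \tag{5}
$$

The middle term is real, so the unknown diagonal elements drop out of the imaginary part:

$$
{\rm Im}\,c^{sd}={\rm Im}\left[w\,\frac{c^{sb}}{V_{ts}^*V_{tb}}\right],\qquad w=-\frac{V_{ub}^*V_{ts}^*V_{tb}}{V_{ud}} . \tag{6}
$$

The special case $c^{ij}=V_{ti}^*V_{tj}$ shows that ${\rm Im}\,w={\rm Im}\lambda_t=1.42\times10^{-4}$, where $\lambda_t=V_{ts}^*V_{td}$. Numerically, $\arg w=64.6^\circ$. For any complex number $a$, define

$$
\widehat a={\rm Re}\,a+\cot(\arg w)\,{\rm Im}\,a={\rm Re}\,a+0.474\,{\rm Im}\,a .
$$

Then Eq. (6) states that

$$
c^{sb}=V_{ts}^*V_{tb}\,a\quad\Longrightarrow\quad{\rm Im}\,c^{sd}={\rm Im}\lambda_t\ \widehat a . \tag{7}
$$

This holds to all orders in the gauge, scalar and up-type Yukawa couplings.

The model generates four relevant interactions at $\mu_{\rm ew}$:

$$
\begin{aligned}
{\cal L}_{\rm eff}={}&(\bar d_i\gamma_\mu P_Ld_j)\left(c_Q^{ij}J_Q^\mu+c_3^{ij}J_3^\mu\right)+c_g^{ij}(\bar d_i\gamma_\mu T^aP_Ld_j)J^{a\mu}\\
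&+c_c^{ij}(\bar d_i^\alpha\gamma_\mu P_Ld_j^\beta)(\bar c^\beta\gamma^\mu P_Rc^\alpha).
\end{aligned} \tag{8}
$$

Here $J_Q$, $J_3$ and $J^a$ are the electromagnetic, weak-isospin and color currents of the light fermions. The master formula for $\epsilon'/\epsilon$ [13, 3, 14] gives

$$
(\epsilon'/\epsilon)_{\rm H}={\rm Im}\left[P_Qc_Q^{sd}+P_3c_3^{sd}+P_gc_g^{sd}+P_cc_c^{sd}\right]\times(1\,{\rm TeV})^2 . \tag{9}
$$

Summing the next-to-leading-order (NLO) entries in Table 3 of Ref. [14] over flavors and chiralities, we obtain

$$
\begin{aligned}
P_Q&=\tfrac23(-142.16-3.47+0.27-0.21)\\
&\quad-\tfrac13(134.07+2.26+0.18+0.46+0.10-0.12)=-142.7,\\
P_3&=\tfrac12(-3.47-0.21)-\tfrac12(2.26+0.46-0.12)=-3.14,\\
P_g&=(-222.69+0.70+210.94+0.53+0.39)+(0.77+0.39)\\
&\quad+\tfrac13(2.26+0.46)+\tfrac12(0.53)+\tfrac16(0.12)=-7.78 .
\end{aligned} \tag{10}
$$

To allow for hadronic and perturbative errors, we multiply these three weights by a factor $f\in[0.8,1.2]$.

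The charm operator is $\widetilde Q^c_{VLR}$ of Ref. [3], whose Table 4 gives $P_c=1.3\pm0.2$. Its perturbative error is larger than this. The entries of Ref. [14] give $P_c=P^{V1}/3+2P^{V8}=0.69$ at leading order and $1.49$ at NLO, from QCD mixing alone. QED mixing adds about $\frac{\alpha}{4\pi}\frac49|P_Q|\ln(\mu_{\rm ew}^2/m_c^2)\simeq0.4$. We therefore use the central value $1.3$ and allow $P_c\in[0.8,2.0]$.

#### 3.1.2 Prediction of the general 2HDM

The top loop gives the known penguin coefficients [5, 6]. With $x=m_t^2/m_H^2$ and $G_\gamma=\frac23G_{\gamma1}+G_{\gamma2}$,

$$
c_3=\frac{G_Z(x)}{4\pi^2v^2}X^t,\qquad
c_Q=\frac{\alpha}{4\pi}\frac{G_\gamma(x)}{m_H^2}X^t-s_w^2c_3,\qquad
c_g=\frac{\alpha_s}{4\pi}\frac{G_{\gamma1}(x)}{m_H^2}X^t . \tag{11}
$$

We write the loop functions of Ref. [5] as integrals, with $D=1-u+ux$:

$$
G_Z=-\frac x2\int_0^1\!du\,\frac uD,\qquad
G_{\gamma1}=\int_0^1\!du\,\frac{u^2(3-u)}{6D},\qquad
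G_{\gamma2}=-\int_0^1\!du\,\frac{(1-u)^3}{6D}. \tag{12}
$$

The charm quark remains in the effective theory. Tree-level $H^\pm$ exchange and a Fierz transformation give $c_c$. For small $x$, one has $G_{\gamma1}\to-\frac13\ln x-\frac49$ and $G_{\gamma2}\to-\frac1{18}$. Subtracting the charm loop of the effective theory replaces $m_c$ by $\mu_{\rm ew}$ in the logarithm. With $\ell=\ln(m_H^2/\mu_{\rm ew}^2)$, the charm contribution is

$$
c_c=-\frac{X^c}{2m_H^2},\qquad
c_Q=\frac{\alpha}{4\pi}\frac{X^c}{m_H^2}\left(\frac29\ell-\frac{19}{54}\right),\qquad
c_g=\frac{\alpha_s}{4\pi}\frac{X^c}{m_H^2}\left(\frac\ell3-\frac49\right). \tag{13}
$$

The charm $Z$ penguin is suppressed by $m_c^2/v^2$. As in Refs. [5, 6], we omit the box diagrams and the chromomagnetic operator, which are loop suppressed and have weights of order one or less.

Inserting Eq. (13) into Eq. (9) and using Eq. (7), we find

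$$
(\epsilon'/\epsilon)_{\rm H}^{\rm charm}=-\xi\,\widehat z_c\left[\,23.4\,P_c+f\,(1.98\,\ell-2.87)\right]\times10^{-4}. \tag{14}
$$

At $m_H=200$ GeV the bracket equals 28. In the fixed-order treatment of Ref. [5], with the hadronic weights $F_i$ listed there, it is

$$
1.42\,\frac{G_F\,\omega}{2|\epsilon_K|{\rm Re}A_0}\left[\frac{\alpha}{6\pi}(F_7+F_9)G_\gamma+\frac{\alpha_s}{8\pi}\Big(F_4+F_6-\frac{F_3+F_5}3\Big)G_{\gamma1}\right]\simeq11 .
$$

Here $G_F\omega/(2|\epsilon_K|{\rm Re}A_0)=357\ {\rm GeV}^{-3}$, $G_\gamma=1.9$ and $G_{\gamma1}=2.9$. The couplings that gave $3\times10^{-4}$ in case (II) thus give about $8\times10^{-4}$ with the resummed logarithms and present matrix elements. The old maximum cannot simply be carried over.

### 3.2 The relation to $b\to s\ell\ell$

We use the normalization

$$
{\cal L}={\cal N}(\bar s\gamma_\mu P_Lb)\,\bar\ell\gamma^\mu(\Delta_9+\Delta_{10}\gamma_5)\ell,\qquad {\cal N}=\frac{2}{v^2}\frac{\alpha}{4\pi}V_{ts}^*V_{tb}.
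$$

The lepton terms of Eq. (8) give

$$
c_3^{sb}=4{\cal N}\Delta_{10},\qquad c_Q^{sb}=-{\cal N}(\Delta_9+\Delta_{10}). \tag{15}
$$

**Top loop.** From Eqs. (11) and (15),

$$
\Delta_{10}=\frac{G_Z}{8\pi\alpha}z_t,\qquad \Delta_9^{\rm top}=R\,\Delta_{10},\qquad
R=0.224\,\frac{xG_\gamma}{-G_Z}-(1-4s_w^2), \tag{16}
$$

where $0.224=4\pi\alpha v^2/m_t^2$. Eqs. (7), (9) and (15) then give

$$
(\epsilon'/\epsilon)_{\rm H}^{\rm top}=f\left(3.79+4.16\,R+3.16\,R_g\right)\widehat\Delta_{10}\times10^{-4},\qquad
R_g=0.224\,\frac{xG_{\gamma1}}{-G_Z}. \tag{17}
$$

The mass enters only through $R$ and $R_g$, and both can be bounded. By Eq. (12), the two ratios of loop functions are averages over $u$ with the positive weight $u/D$:

$$
\frac{xG_{\gamma1}}{-G_Z}=\left\langle\frac{u(3-u)}3\right\rangle,\qquad
\frac{xG_\gamma}{-G_Z}=\left\langle\frac{2u(3-u)}9-\frac{(1-u)^3}{3u}\right\rangle . \tag{18}
$$

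Both averaged functions increase with $u$. For $x'<x$, the ratio of weights $D(x)/D(x')$ also increases with $u$, so both averages grow as $x$ decreases. They equal $1/2$ and $1/6$ at $x=1$. As $x\to0$, the weight concentrates at $u=1$ and they tend to $2/3$ and $4/9$. For every $m_H\ge m_t$, therefore,

$$
-0.038\le R\le0.025,\qquad 0.11\le R_g\le0.15 . \tag{19}
$$

**Charm loop.** The charm operator contributes to $\Delta_9$ but not to $\Delta_{10}$. At leading logarithmic order, $c_c$ runs like a squared quark mass, $c_c\propto\alpha_s^{24/23}$. It mixes into the photon penguin as

$$
\frac{dc_Q}{d\ln\mu^2}=\frac{\alpha}{4\pi}\,\frac49\,c_c .
$$

We integrate down to $\mu_b=4.2$ GeV and add the one-loop matrix element. The result is

$$
\Delta_9^{\rm charm}=-\xi z_c\left[\frac29(L+\ell)-\frac{19}{54}\right], \tag{20}
$$

$$
L=\frac{12\pi}{\alpha_s(\mu_{\rm ew})}\left(\eta^{1/23}-1\right)+6\,\eta^{24/23}\int_0^1\!du\,u(1-u)\ln\frac{\mu_b^2}{m_c^2-u(1-u)q^2}, \tag{21}
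$$

with $\eta=\alpha_s(\mu_b)/\alpha_s(\mu_{\rm ew})$.

The LHCb analysis [7] describes the charm loop by a dispersion relation subtracted at $q_0^2=-4.6\ {\rm GeV}^2$. The subtraction constant is fixed to its SM value and the spectral density is fitted. The fitted $C_9$ therefore contains Eq. (20) at $q^2=q_0^2$, a spacelike point where perturbation theory applies.

With $\alpha_s(\mu_b)=0.225$ we obtain $L=11.1+4.1=15.2$. One-loop running of $\alpha_s$ gives $13.9$. We use the central value 15 and allow $L\in[12,18]$ for higher orders and the omitted mixing through QCD penguins. As a check, $2/9$ times the first term of Eq. (21), evaluated between $m_W$ and 4.6 GeV, is $1.8$. The full leading-logarithmic result of Ref. [11] is $1.9$.

**Sum rule.** We substitute $\Delta_9^{\rm charm}=\Delta_9-R\Delta_{10}$ and eliminate $z_c$ between Eqs. (14) and (20). Adding Eq. (17) gives

$$
\boxed{\ (\epsilon'/\epsilon)_{\rm H}=\left(\kappa_9\widehat\Delta_9+\kappa_{10}\widehat\Delta_{10}\right)\times10^{-4}\ } \tag{22}
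$$

with

$$
\kappa_9=\frac{23.4\,P_c+f\,(1.98\,\ell-2.87)}{\frac29(L+\ell)-\frac{19}{54}},\qquad
\kappa_{10}=f\,(3.79+4.16R+3.16R_g)-\kappa_9R . \tag{23}
$$

All the Yukawa couplings have dropped out.

The weight $\kappa_9$ is a ratio of linear functions of $\ell$, so it lies between its values at $\ell=0$ and $\ell\to\infty$. For central inputs these are $9.2$ and $8.9$, while $\kappa_{10}$ moves from $4.3$ to $4.1$ over the same mass range. This establishes Eq. (1). Varying the mass, $P_c$, $L$ and $f$ together over their full ranges, and using Eq. (19), we find

$$
4\le\kappa_9\le20,\qquad 2.9\le\kappa_{10}\le5.7 . \tag{24}
$$

Both weights are positive throughout.

### 3.3 Prediction for $BR(K_L\to\pi^0\nu\bar\nu)$

Only $c_3$ couples to neutrinos. The SM interaction is

$$
{\cal L}=-\frac{\alpha}{\pi v^2s_w^2}\lambda_tX_{\rm SM}(\bar s\gamma_\mu P_Ld)(\bar\nu\gamma^\mu P_L\nu),
$$

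with $X_{\rm SM}=1.46$. Eqs. (7) and (15) give

$$
\frac{BR(K_L\to\pi^0\nu\bar\nu)}{BR(K_L\to\pi^0\nu\bar\nu)_{\rm SM}}
=\left(1-\frac{s_w^2}{X_{\rm SM}}\widehat\Delta_{10}\right)^2=\left(1-0.158\,\widehat\Delta_{10}\right)^2 . \tag{25}
$$

No parameter of the model appears in this relation. The decay $K^+\to\pi^+\nu\bar\nu$ obeys no such relation, because it also depends on the diagonal element in Eq. (5).

### 3.4 Numerical result

The LHCb collaboration [7] finds, with statistical and systematic errors,

$$
\begin{aligned}
{\rm Re}\,C_9&=3.50\pm0.30\pm0.15,\\
{\rm Im}\,C_9&=-0.23\pm0.11\pm0.04,\\
{\rm Im}\,C_{10}&=-0.17\pm0.14\pm0.04 .
\end{aligned}
$$

The SM values are $C_9=4.27$ and $C_{10}=-4.17$. We enlarge the error on ${\rm Re}\,\Delta_9$ to $0.37$, which reproduces the significance of $2.1\sigma$ quoted by the collaboration.

We take ${\rm Re}\,\Delta_{10}$ from an independent measurement. The branching ratio $BR(B_s\to\mu\bar\mu)=(3.34\pm0.27)\times10^{-9}$ [12] is proportional to $|C_{10}|^2$, and its SM value is $(3.66\pm0.14)\times10^{-9}$ [15]. The small imaginary part is negligible in this comparison. Our inputs are then

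$$
\begin{aligned}
{\rm Re}\,\Delta_9&=-0.77\pm0.37,&{\rm Im}\,\Delta_9&=-0.23\pm0.12,\\
{\rm Re}\,\Delta_{10}&=0.19\pm0.18,&{\rm Im}\,\Delta_{10}&=-0.17\pm0.15 .
\end{aligned} \tag{26}
$$

We add the errors of the two real parts in quadrature. We add those of the imaginary parts linearly, which covers any correlation involving them. In units of $10^{-4}$, the mean and error of Eq. (22) are

$$
\begin{aligned}
\bar y&=-0.879\,\kappa_9+0.109\,\kappa_{10},\\
\sigma&=\sqrt{(0.37\kappa_9)^2+(0.18\kappa_{10})^2}+0.474\,(0.12\,\kappa_9+0.15\,\kappa_{10}).
\end{aligned} \tag{27}
$$

The one-sided 95% CL limit is $\bar y+1.645\sigma$. It is convex in $(\kappa_9,\kappa_{10})$, so its maximum over the rectangle (24) is at a corner.

| $\kappa_9$ | $\kappa_{10}$ | $\bar y$ | $\sigma$ | upper limit |
|---|---|---|---|---|
| 9.2 (central) | 4.2 (central) | $-7.6$ | 4.3 | $-0.5$ |
| 4 | 2.9 | $-3.2$ | 2.0 | $0.1$ |
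| 4 | 5.7 | $-2.9$ | 2.4 | $1.1$ |
| 20 | 2.9 | $-17.3$ | 8.8 | $-2.8$ |
| 20 | 5.7 | $-17.0$ | 9.0 | $-2.1$ |

*Table 1: $(\epsilon'/\epsilon)_{\rm H}\times10^4$ for the central weights and at the corners of Eq. (24).*

For every $\rho_u$ of the form (3) and every $m_H\ge m_t$, we conclude that

$$
(\epsilon'/\epsilon)_{\rm H}<1.1\times10^{-4}\qquad(95\%\ {\rm CL}). \tag{28}
$$

With the upper edge of the two-sided 95% interval, the convention of Ref. [5], the number is $1.9\times10^{-4}$. For central weights, the data give $(\epsilon'/\epsilon)_{\rm H}=(-7.6\pm4.3)\times10^{-4}$, so they favor a suppression. We have not used meson mixing, $b\to s\gamma$ or collider searches. These can only remove further parameter points.

Case (I) can also be bounded without any information on $C_9$. For $f=1$, the coefficient in Eq. (17) lies between $4.0$ and $4.4$. Eq. (26) gives $\widehat\Delta_{10}=0.11\pm0.25$. Hence $(\epsilon'/\epsilon)_{\rm H}<2.3f\times10^{-4}$ at 95% CL for any mass in this case.

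In the general case, the same value of $\widehat\Delta_{10}$ confines the ratio (25) to the interval $[0.82,1.12]$ at 95% CL.

### 3.5 Range of validity and further tests

Eq. (7) is exact in the stated limit. The weights (23) are perturbative results with lattice input, and $\ell$ is kept at first order. The range (24) is our estimate of their uncertainty. The limit (28) has three further conditions.

First, it relies on the LHCb model of the nonlocal amplitudes. The central value of ${\rm Re}\,\Delta_9$ agrees with a recent global fit, which gives $-0.77\pm0.20$ for muons [16]. Larger hadronic effects have, however, been argued for [17]. A shift of ${\rm Re}\,\Delta_9$ by $\delta$ moves the limit by $\kappa_9\delta\times10^{-4}$. If the whole deficit were hadronic, the limit for central weights would be $6.6\times10^{-4}$. The sum rule itself would be unchanged.

Second, LHCb measures the phases relative to the charmonium amplitudes, whose weak phase is assumed to be that of the SM. A complex $z_c$ also changes this reference phase, and we have not included that effect. The limit does not draw its strength from the negative measured imaginary parts: setting both to zero gives $1.0\times10^{-4}$. To bring it back to $3\times10^{-4}$ through ${\rm Im}\,\Delta_9$ alone would require ${\rm Im}\,\Delta_9>0.5$.

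Third, the zeros in Eq. (3) are essential. The symmetry of Sec. 3.1.1 protects them against radiative corrections, up to down-type Yukawa couplings. If $\rho_u^{uc}$ is nonzero, then $\sum_jX^c_{sj}V_{uj}^*=\chi_{sc}\,\rho_u^{uc*}$, and Eq. (7) becomes

$$
{\rm Im}\,X^c_{sd}={\rm Im}\lambda_t\,\widehat z_c+\frac{{\rm Im}(\chi_{sc}\,\rho_u^{uc*})}{V_{ud}} . \tag{29}
$$

For $m_H=200$ GeV and $|\chi_{sc}|=0.02$, the extra term can contribute $10^{-4}$ to $\epsilon'/\epsilon$ already at $|\rho_u^{uc}|=3\times10^{-4}$. Entries of order $0.01$ cannot be treated as zero. Couplings to $u_R$, which contribute at tree level, must also be absent.

The sum rule also tests the charged-scalar explanation of the $b\to s\ell\ell$ data [1], whenever it is realized with the texture (3). A real shift $\Delta_9=-1$ with $\Delta_{10}=0$ implies

$$
(\epsilon'/\epsilon)_{\rm H}\simeq-9\times10^{-4}, \tag{30}
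$$

within the range $-(4\text{–}20)\times10^{-4}$. No choice of $\rho_u^{cc}$ or of the scalar mass removes this contribution.

The central value requires $(\epsilon'/\epsilon)_{\rm SM}\simeq26\times10^{-4}$. This is $1.3\sigma$ and $2.1\sigma$ above the two predictions of Ref. [3], before including the error on $\kappa_9$. The explanation is not excluded at present. A better lattice calculation of $\epsilon'/\epsilon$, together with a better value of $P_c$, would test it independently of collider searches.

## 4 Summary

We have studied the direct CP violation in a general 2HDM with extra top and charm Yukawa couplings. The new doublet does not couple to the doublet containing the up quark. This fixes the CP-violating part of each $s\to d$ penguin coefficient in terms of the $b\to s$ one.

The charm loop essentially controls $\Delta_9$, and the top loop controls $\Delta_{10}$. Eliminating the couplings gives the sum rule (22), whose weights are positive and nearly independent of the scalar mass. It also gives the relation (25) for $K_L\to\pi^0\nu\bar\nu$.

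Under the conditions of Sec. 3.5, present data imply $(\epsilon'/\epsilon)_{\rm H}<1.1\times10^{-4}$ at 95% CL over the whole parameter space. This improves on the maximum of $3\times10^{-4}$ found in earlier partial scans. If the model accounts for the deficit in $C_9$, it must reduce $\epsilon'/\epsilon$ by an amount comparable to the present SM uncertainty or larger.
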